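# Square-root policy regret with exact limited liability in repeated contracting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collina, Gupta and Roth study a principal who hires one of $k$ non-myopic agents in each of $T$ rounds. They obtain policy regret $\tilde O(\sqrt k\,T^{3/4})$ with a fixed contract. With limited liability they obtain $o(T)$, in approximate equilibrium and with all payments deferred. We improve both bounds to $O(\sqrt{kT\log T})$, in exact equilibrium and with only $O(\sqrt{kT\log T})$ deferred. We assume, as their argument does implicitly, that agents do not work at an expected loss. Under individual rationality alone we obtain $\tilde O(k^{1/3}T^{2/3})$, and without it a fixed contract can force linear regret. The main tool is an exactly monotone adversarial bandit algorithm with regret $O(\sqrt{kT\log T})$. The previous rate for such algorithms was $T^{2/3}$.

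## 1. Model and results

### The game

We follow Collina, Gupta and Roth [CGR]. There are $k$ agents and $T\ge2$ rounds. In round $t$ the principal hires $I_t\in[k]\cup\{\emptyset\}$, where $\emptyset$ is an outside option worth $0$.

If agent $i$ is hired, he exerts effort $a_{i,t}\in[0,1]$ at cost $c_i(a_{i,t})$ and produces a return $r_i(a_{i,t},y_t,\sigma_t)\in[-1,1]$. The state $y_t$ lies in a finite set $\mathcal Y$, and the $\sigma_t$ are i.i.d. outcome seeds. The principal sees only the return. After the round the agents see everything, including the principal's coins.

Agent $i$ maximizes expected total pay minus cost under his own full-support belief $\mathsf B_i$ on $\mathcal Y^T$. The beliefs may be wrong. The principal knows neither beliefs nor costs.

A strategy is *non-responsive* if $a_{i,t}$ depends only on past states, past seeds, past coins of the principal, and a private random seed. In particular it does not depend on past efforts. We allow mixed strategies.

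Fix a bounded contract $v$. Write the principal's net payoff as $r-v(r)=\kappa x$, where $\kappa\ge0$ is a constant and $x=x_i(a,y,\sigma)\in[-1,1]$. For a linear contract $v(r)=\alpha r$ with $\alpha\in[0,1]$, take $x=r$ and $\kappa=1-\alpha$. Let
$$u_{i,t}(a)=\mathbb E_{\mathsf B_i}[v(r_i(a,y_t,\sigma_t))\mid y_{<t}]-c_i(a).$$
We assume this is continuous in $a$. Let $w_{i,t}$ be its maximum and $m_{i,t}$ its least maximizer. Both depend only on $y_{<t}$.

An agent who is guaranteed $v$ in all rounds maximizes $u_{i,t}$ in each round. The benchmark of [CGR], with the outside option added, is therefore
$$\mathrm{OPT}(y)=\kappa\max\Big\{0,\ \max_i\sum_t\mathbb E_\sigma\, x_i(m_{i,t},y_t,\sigma)\Big\}.$$
The *policy regret* on a state sequence $y$ is $\mathrm{OPT}(y)$ minus the principal's expected payoff on $y$.

### Hypotheses

- **(M)** $x_i(a,y,\sigma)$ is nondecreasing in $a$. This is assumed throughout.
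- **(IR)** $w_{i,t}\ge0$: some effort level at least breaks even.
- **(NL)** $u_{i,t}(a_{i,t})\ge0$ almost surely: the effort actually chosen at least breaks even.

Conditions (M) and (NL) make explicit two steps of the incentive argument in [CGR]. That argument passes from higher effort to a higher probability of future hiring, although the paper formally assumes only monotone mean returns. It then passes from a higher probability of hiring to a higher continuation payoff. Remark 1 below treats monotone means. Condition (IR) holds in the setting of Remark 1 of [CGR]. We need no concavity or convexity.

### Previous results

For pure non-responsive equilibria, [CGR] give policy regret $2\sqrt k(\log k)^{1/4}T^{3/4}$ with a fixed contract. For linear contracts they give a limited-liability mechanism with policy regret $\sqrt k\cdot o(T)$. That guarantee concerns certain $o(T)$-approximate equilibria, and the mechanism pays nothing until the end. They leave open how to avoid the resulting debt. Their payment scheme builds on Chassang's for a single agent [C].

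Their approach requires a *monotone* bandit algorithm. The best adversarial bound I know for a monotone rule is $O((k\log k)^{1/3}T^{2/3})$, due to Babaioff, Sharma and Slivkins [BSS], who ask whether their bound can be improved. See also Slivkins's note [S].

Square-root regret was known for monotone rules with stochastic rewards [BKS], and for myopic strategic forecasters [ZM]. For non-myopic forecasters, a different model, the known bandit rate is again $\tilde O(T^{2/3})$ [KMM].

### New results

Put $L=240\ln T$ and $B=\sqrt{kTL}$, so that $6B\le93\sqrt{kT\ln T}$.

**Theorem 1.** There are mechanisms with the following guarantees, in every non-responsive Nash equilibrium satisfying (NL) and on every state sequence.

(a) Paying the hired agent by any fixed contract $v$, the policy regret is at most $6\kappa B$.

(b) Against any linear benchmark contract $\alpha r$, the policy regret is at most $6B$, and every payment is nonnegative in every realization. The settlement after the last round totals at most $5\alpha B$.

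In (b), equilibrium means exact equilibrium of the limited-liability game itself.

**Theorem 2.** Assume (IR) instead of (NL), and put $B'=(k\ln(ek))^{1/3}T^{2/3}$. There are mechanisms for which (a) and (b) hold in every non-responsive Nash equilibrium, with policy regret at most $5\kappa B'$ and $5B'$ respectively. The final settlement is at most $\alpha B'$.

**Theorem 3.** There is a $k$-armed bandit algorithm for rewards $x_{i,t}\in[-1,1]$ with both of these properties.

- Against any adaptive adversary, $\max_i\mathbb E\sum_t(x_{i,t}-x_{I_t,t})\le6B$.
- On fixed reward tables, $\Pr[I_s=i]$ is nondecreasing in $x_{i,t}$ for all $i,s,t$.

Section 9 shows that Theorem 1(a) and Theorem 3 are optimal up to $O(\sqrt{\log T})$, and that (IR) cannot be dropped for fixed contracts. I do not know whether the square-root rate is attainable under (IR) alone.

**Idea.** The $T^{2/3}$ rules explore at a fixed rate, so one agent's performance cannot disturb the estimates of the others. We explore adaptively, but use importance weights that fall continuously to zero at the boundary of the sampling event. A change in one score then disturbs all scores by a martingale whose size is proportional to that change. With a suitable tail for the sampling probabilities, the disturbance is very likely to stay below half of the original change. Rare lottery rounds outweigh the remaining failure probability.

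## 2. The selection rule

If $T<kL$, then $B>T$ and Theorems 1 and 3 are trivial. So assume $T\ge kL$, and set
$$\eta=\tfrac14\sqrt{L/(kT)},\qquad \gamma=2k\eta.$$
Then $L/\eta=4B$, $\eta kT=B/4$, $\gamma T=B/2$ and $k/T\le\gamma\le1/2$. Define
$$f(z)=\begin{cases}(1-z/L)^{-2},&z\le0,\\ e^z,&z\ge0,\end{cases}\qquad F(z)=\int_{-\infty}^z f,$$
$$p(z)=\frac{\gamma+(1-\gamma)f(z)}k,\qquad \rho(z)=\gamma+(1-\gamma)\min\{f(z),1\}.$$
The inverse-square tail is that of the INF algorithm [AB]. We have $F(0)=L$, $F\le L+f$ and $f/\rho\le\max\{1,f\}$. The function $f/\rho$ is nondecreasing.

For $S\in\mathbb R^k$, let $\Lambda(S)$ be the solution of $\sum_jf(S_j-\Lambda)=k$. The map $\Lambda$ is monotone and commutes with adding a constant, so
$$\min_j(S'_j-S_j)\le\Lambda(S')-\Lambda(S)\le\max_j(S'_j-S_j).\tag{1}$$

The principal keeps scores $S_t\in\mathbb R^k$, with $S_1=0$. She sets
$$\theta_t=\max_{s\le t}\Lambda(S_s),\qquad z_{j,t}=S_{j,t}-\theta_t.$$
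Hence $\sum_jf(z_{j,t})\le k$, $\sum_jp(z_{j,t})\le1$ and $z_{j,t}\le\ln k$.

In each round she draws $V_t$ uniformly from $[-1,1]$. The *signal* $X_{j,t}$ is $+1$ if $V_t\le x_j(a_{j,t},y_t,\sigma_t)$, and $-1$ otherwise. Its mean over $V_t$ is $x_j(a_{j,t},y_t,\sigma_t)$. She learns only the hired agent's signal. Put $X_{\emptyset,t}=0$.

Round 1 is *ordinary*. At the end of each round, an independent public coin makes the next round a *lottery* round with probability $1/T$, and ordinary otherwise.

**Ordinary round.** Draw $J_t\in[k]$ and $U_t\in[0,1]$ uniformly and independently. If $U_t<\rho(z_{J_t,t})$, hire $J_t$. Otherwise use a fresh coin so that each agent $j$ is hired with total probability $p(z_{j,t})$, with the remainder going to $\emptyset$. This is possible because $\rho/k\le p$. These coins are published only after the agent has acted.

Define
$$\omega_{j,t}(z)=\mathbf 1[J_t=j]\,\frac{2k}{\rho(z)}\Big(1-\frac{U_t}{\rho(z)}\Big)_+,\qquad \omega_{j,t}=\omega_{j,t}(z_{j,t}),$$
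and update
$$S_{j,t+1}=S_{j,t}+\eta\,\omega_{j,t}X_{j,t}.$$
The weight $\omega_{j,t}$ vanishes unless $j$ was hired, so the principal can compute this update.

**Lottery round.** Hire $j$ with probability $(1+N_{j,t})/(kT)$, with the remainder going to $\emptyset$. Here $N_{j,t}$ counts earlier ordinary rounds $s$ with $J_s=j$, $U_s<\gamma$ and $X_{j,s}=1$. These signals were observed, because $\rho\ge\gamma$. The scores do not change.

**Basic facts.** Let $\mathcal F_t$ be generated by the agents' private seeds and all states, seeds and coins of rounds before $t$. Let $\mathcal G_t$ also include $\sigma_t$, $V_t$ and the whole state sequence. The type of round $t$, the vector $z_t$ and all signals $X_{j,t}$ are $\mathcal G_t$-measurable. The selection coins of round $t$ are independent of $\mathcal G_t$.

Direct integration gives, for every $z$,
$$\mathbb E\,\omega_{j,t}(z)=1,\qquad \mathbb E\,\omega_{j,t}(z)^2=\frac{4k}{3\rho(z)},\qquad 0\le\eta\,\omega_{j,t}(z)\le1.\tag{2}$$

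The function $\ln f$ is nondecreasing and 1-Lipschitz. Thus $F(z+h)-F(z)\le f(z)(e^h-1)\le f(z)(h+h^2)$ for $|h|\le1$. In an ordinary round this gives
$$F(z_{j,t}+\eta\omega_{j,t}X_{j,t})\le F(z_{j,t})+\eta f(z_{j,t})\big(\omega_{j,t}X_{j,t}+\eta\omega_{j,t}^2\big).\tag{3}$$

## 3. Regret

**Lemma 1.** For any $\mathcal G_t$-measurable signals and every $i\in[k]\cup\{\emptyset\}$,
$$\mathbb E\sum_t(X_{i,t}-X_{I_t,t})\le6B.$$

*Proof.* Let $O$ be the set of ordinary rounds and $\Psi_t=\frac1k\sum_jF(z_{j,t})$. An ordinary round first adds $\eta\omega_{j,t}X_{j,t}$ to each $z_{j,t}$. It then subtracts $d_t=\theta_{t+1}-\theta_t$ from every coordinate. If $d_t>0$, the average of $f$ is at least $1$ throughout this subtraction, so the subtraction lowers $\Psi$ by at least $d_t$.

Sum (3) and use $\Psi_1=L$ and $\Psi_{T+1}\ge0$. This gives
$$\theta_{T+1}\le L+\frac\eta k\sum_{t\in O}\sum_jf(z_{j,t})\big(\omega_{j,t}X_{j,t}+\eta\omega_{j,t}^2\big).$$
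Also $S_{i,T+1}\le\theta_{T+1}+\ln k$, where $S_{\emptyset,T+1}=0$. Take expectations, using (2) and $\sum_jf(z_{j,t})/\rho(z_{j,t})\le2k$:
$$\mathbb E\sum_{t\in O}\Big(X_{i,t}-\sum_j\frac{f(z_{j,t})}kX_{j,t}\Big)\le\frac{L+\ln k}\eta+\frac83\eta kT.$$

Replacing $f/k$ by $p$ costs at most $2\gamma$ per round. Lottery rounds cost at most $2$ in total, in expectation. Since $\ln k\le L/240$, the sum is at most $(4+\frac1{60}+\frac23+1)B+2\le6B$. ∎

## 4. Monotonicity

Consider two runs with the same coins and the same signals, except that in one ordinary round $t$ we have $X_{i,t}=-1$ and $X'_{i,t}=1$. Primes denote the second run. The common signals of each later round $s$ may be arbitrary $\mathcal G_s$-measurable variables.

**Lemma 2.** Conditionally on $\mathcal G_t$, with probability at least $1-T^{-5}$ we have $z'_{i,s}\ge z_{i,s}$ for all $s$.

We use Freedman's inequality [F]. Suppose a martingale starts at $0$, has increments bounded in absolute value by $R$, and has total conditional variance at most $\nu$. Then
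$$\Pr\big[\max_s|M_s|\ge\lambda\big]\le2\exp\Big(-\frac{\lambda^2}{2(\nu+R\lambda/3)}\Big).$$

*Proof.* Condition further on $\mathcal G_{t+1}$, which fixes $b=S'_{i,t+1}-S_{i,t+1}\ge0$. If $b=0$ the scores coincide forever, so assume $b>0$. Write
$$E_{j,s}=S'_{j,s}-S_{j,s},\qquad \Theta_s=\theta'_s-\theta_s,\qquad D_{j,s}=z'_{j,s}-z_{j,s}=E_{j,s}-\Theta_s.$$

*Step 1: the weights are smooth.* For $z<0$ we have $f'(z)=\frac2Lf(z)^{3/2}$ and $f(z)\le\rho(z)$. For $z>0$, $\rho$ is constant. Thus $0\le\partial_z\rho\le\frac2L\rho^{3/2}$ almost everywhere.

The function $z\mapsto\omega_{j,s}(z)$ is Lipschitz. Where it is positive, its derivative with respect to $\rho$ is $2k\rho^{-2}(2U_s/\rho-1)$. So, almost everywhere,
$$|\partial_z\omega_{j,s}(z)|\le\frac{4k}{L\sqrt{\rho(z)}}\,\mathbf 1[J_s=j,\ U_s<\rho(z)],\qquad \mathbb E\,|\partial_z\omega_{j,s}(z)|^2\le\frac{16k}{L^2}.$$

For $s>t$ define
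$$\xi_{j,s}=\eta X_{j,s}\,\frac{\omega_{j,s}(z'_{j,s})-\omega_{j,s}(z_{j,s})}{D_{j,s}},$$
with $\xi_{j,s}=0$ in lottery rounds and when $D_{j,s}=0$. The quotient is an average of $\partial_z\omega_{j,s}$ over a $\mathcal G_s$-measurable interval. By (2) and Jensen's inequality,
$$\mathbb E[\xi_{j,s}\mid\mathcal G_s]=0,\qquad \mathbb E[\xi_{j,s}^2\mid\mathcal G_s]\le\frac{16\eta^2k}{L^2}=\frac1{LT},\qquad |\xi_{j,s}|\le\frac{4k\eta}{L\sqrt\gamma}\le\frac2L.$$

*Step 2: the disturbance stays small.* For $s>t$,
$$E_{j,s}=b\,\mathbf 1[j=i]+M_{j,s},\qquad M_{j,s}=\sum_{n=t+1}^{s-1}\xi_{j,n}D_{j,n}.$$
Let $\tau$ be the first $s$ with $\max_j|M_{j,s}|\ge b/2$, or $\infty$ if there is none.

For $s<\tau$, every $E_{j,n}$ with $n\le s$ lies in $[-b/2,3b/2]$. By (1), so does $\Theta_s$. Hence $|D_{j,s}|\le2b$.

Each martingale $M_j$, stopped at $\tau$, therefore has increments at most $4b/L$ in absolute value and total conditional variance at most $4b^2/L$. Freedman's inequality and a union bound give
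$$\Pr[\tau<\infty]\le2k\,e^{-3L/112}\le2kT^{-6}\le T^{-5}.$$

*Step 3: the sign is preserved.* Suppose $\tau=\infty$. Then $E_{i,s}=\max_jE_{j,s}$ for all $s$. By (1),
$$\Theta_{s+1}\le\max\{\Theta_s,\ \Lambda(S'_{s+1})-\Lambda(S_{s+1})\}\le\max\{\Theta_s,E_{i,s+1}\}.$$
So $D_{i,s+1}\ge0$ whenever $E_{i,s+1}-\Theta_s\ge0$. This last quantity equals $b$ for $s=t$, and $(1+\xi_{i,s})D_{i,s}$ for $s>t$. Since $|\xi_{i,s}|\le1$, induction finishes the proof. ∎

The lottery rounds turn this into an exact inequality.

**Lemma 3.** Fix $s>t$ and a $\mathcal G_t$-measurable $\bar w\ge0$. Let $h:(-\infty,\ln k]\to[0,\bar w]$ be a random nondecreasing function, the same in both runs. Put
$$\Pi=\begin{cases}h(z_{i,s})&\text{if round $s$ is ordinary},\\ \bar w\,(1+N_{i,s})/(kT)&\text{if round $s$ is a lottery round}.\end{cases}$$
Then $\mathbb E[\Pi'-\Pi\mid\mathcal G_t]\ge0$.

*Proof.* By Lemma 2, the ordinary case contributes at least $-\bar wT^{-5}$. The counters do not depend on the scores, so $N'_{i,s}-N_{i,s}=\mathbf 1[J_t=i,\ U_t<\gamma]$. The lottery case therefore contributes exactly
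$$\frac1T\cdot\frac\gamma k\cdot\frac{\bar w}{kT}\ \ge\ \bar wT^{-4}.\qquad∎$$

## 5. Nonnegative payments

This section defines the payments for Theorem 1(b). Put
$$W(z)=\frac{1-\gamma}{k\eta}F(z),\qquad g_{j,t}=\frac\gamma k\,\omega_{j,t}+\frac{(1-\gamma)\eta}k\,f(z_{j,t})\,\omega_{j,t}^2.$$
The amount $\alpha W(z_{j,t})$ acts as a reserve held for agent $j$. The principal pays as follows.

- In an ordinary round, each agent $j$, whether hired or not, receives
$$\pi_{j,t}=\alpha\big[p(z_{j,t})\,\omega_{j,t}X_{j,t}+g_{j,t}+W(z_{j,t})-W(z_{j,t+1})\big].$$
- In a lottery round, the hired agent receives $\alpha(1+r)$, where $r$ is his return.
- After round $T$, each agent $j$ receives $\alpha W(z_{j,T+1})$.

**All payments are nonnegative.** Since $\theta$ never decreases, $z_{j,t+1}\le z_{j,t}+\eta\omega_{j,t}X_{j,t}$. Then (3) gives
$$\pi_{j,t}\ge\alpha\frac\gamma k\,\omega_{j,t}(1+X_{j,t})\ge0.$$

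**The reserves are small.** Since $F\le L+f$, at all times $\sum_jW(z_{j,t})\le(L+1)/\eta\le5B$.

**Expected pay is the linear contract plus a small monotone wage.** The $W$ terms telescope to the constant $\alpha W(0)$ for each agent. By (2), the term $\alpha p(z_{j,t})\omega_{j,t}X_{j,t}$ has the same expectation given $\mathcal F_t$ as agent $j$'s pay under the linear contract. Finally, $\mathbb E[g_{j,t}\mid\mathcal F_t]=\bar g(z_{j,t})$, where
$$\bar g(z)=\frac\gamma k+\frac43(1-\gamma)\,\eta\,\frac{f(z)}{\rho(z)}.$$
The function $\bar g$ is nondecreasing, and $0\le\bar g(z)\le\frac53\gamma\le1$ for $z\le\ln k$. Also $\sum_j\bar g(z_{j,t})\le\gamma+\frac83\eta k$.

Expected total pay thus exceeds $\alpha$ times the expected total return by at most
$$\alpha\Big(\frac L\eta+\gamma T+\frac83\eta kT+1\Big)\le6\alpha B.\tag{4}$$

## 6. Proof of Theorem 1

Let $\beta=0$ in part (a) and $\beta=\alpha$ in part (b). Fix an agent $i$ and work under his belief. Conditioning round $s$ on $\mathcal F_s$ shows that his expected utility is a constant plus $\mathbb E\sum_s\Pi_s$, where
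$$\Pi_s=\begin{cases}p(z_{i,s})\,u_{i,s}(a_{i,s})+\beta\,\bar g(z_{i,s})&\text{in ordinary rounds},\\[4pt] \dfrac{1+N_{i,s}}{kT}\,\big(u_{i,s}(a_{i,s})+\beta\big)&\text{in lottery rounds}.\end{cases}\tag{5}$$
We show that $a_{i,t}\ge m_{i,t}$ almost surely, for every $t$.

**Lottery rounds.** Effort in a lottery round affects no score or counter. By non-responsiveness it affects no other effort either. The hiring probability is positive. So in equilibrium $u_{i,s}(a_{i,s})=w_{i,s}$ almost surely in these rounds, which implies $a_{i,s}\ge m_{i,s}$.

**Ordinary rounds.** Let $H$ be the event that round $t$ is ordinary and $a_{i,t}<m_{i,t}$. Suppose $\Pr[H]>0$. Let agent $i$ play $m_{i,t}$ in round $t$ on $H$, and otherwise keep his strategy.

Couple the two plays using the same states, seeds and coins. By non-responsiveness, all other efforts coincide. By (M), all signals coincide, except that $X_{i,t}$ may rise from $-1$ to $1$. Whether it does is $\mathcal G_t$-measurable.

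The terms of (5) before round $t$ are unchanged. The term $\Pi_t$ increases strictly on $H$, because $m_{i,t}$ is the least maximizer and $p>0$.

If the signal does not change, neither do the later terms. If it does, apply Lemma 3 to each $s>t$ with
$$\bar w=w_{i,s}+\beta,\qquad h(z)=p(z)\,u_{i,s}(a_{i,s})+\beta\,\bar g(z).$$
Here $\bar w$ is $\mathcal G_t$-measurable, since it depends only on the states. By (NL), $h$ is nondecreasing with values in $[0,\bar w]$. So no later term decreases in expectation. The deviation is strictly profitable, a contradiction.

**Conclusion.** The belief has full support on the finite set $\mathcal Y^T$. Hence $a_{i,t}\ge m_{i,t}$ almost surely on every fixed state sequence $y$. By (M),
$$\kappa\max_{i\in[k]\cup\{\emptyset\}}\mathbb E\Big[\sum_tX_{i,t}\,\Big|\,y\Big]\ge\mathrm{OPT}(y).$$
In part (a) the principal earns $\kappa\,\mathbb E\sum_tX_{I_t,t}$, so Lemma 1 gives policy regret at most $6\kappa B$. In part (b), adding (4) gives at most $6(1-\alpha)B+6\alpha B=6B$. ∎

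**Remark 1 (monotone means).** Suppose only $\bar x_i(a,y)=\mathbb E_\sigma x_i(a,y,\sigma)$ is nondecreasing in $a$. Theorem 1 still holds for equilibria whose strategies ignore the seeds $\sigma_t$ and the rounding coins $V_t$. For such strategies, replacing $x$ by $\bar x$ in the definition of the signals leaves the joint law of efforts, scores and counters unchanged. The same proof then applies.

**Remark 2 (existence).** The proof uses only single-round deviations to $m_{i,t}$. It therefore also covers the restricted game in which each agent chooses a plan mapping $y_{<t}$ and the type of round $t$ to an effort with $u_{i,t}\ge0$. Under (IR) and continuity of $\bar x_i$ in $a$, that game has nonempty compact strategy sets and continuous payoffs. Such a game has a mixed equilibrium by Glicksberg's theorem [G], and (NL) holds in it by construction.

## 7. Proof of Theorem 2

Without (NL), an agent may work at a loss to build his score, and then being hired more often can hurt him. We handle this with scores on a lattice and a multi-round deviation.

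Let $\gamma=B'/T$. We may assume $\gamma\le1$, since otherwise never hiring suffices. Change the mechanism as follows.

- There are no lottery rounds.
- Set $\eta=\gamma^2/k$, $f=F=\exp$ and $\rho\equiv\gamma$.
- Set $\omega_{j,t}=(k/\gamma)\,\mathbf 1[J_t=j,\ U_t<\gamma]$.
- Let $\Lambda(S)$ be the least element of $2\gamma\mathbb Z$ with $\sum_je^{S_j-\Lambda}\le k$.

The formulas for $p$, $\theta$, $z$, $W$, $g$ and the payments are unchanged. Now $\mathbb E\omega=1$, $\mathbb E\omega^2=k/\gamma$ and $\eta\omega\le\gamma$, so (3) still holds.

**Regret.** A score moves by at most $\gamma$ per round, so $d_t\in\{0,2\gamma\}$. If $d_t=2\gamma$, the potential exceeds $1$ before the subtraction. It then falls by at least $1-e^{-2\gamma}\ge(1-\gamma)d_t$. Since $\Psi_1=1$, the argument of Lemma 1 gives
$$(1-\gamma)\,\mathbb E\sum_tX_{i,t}-\mathbb E\sum_{t,j}\frac{f(z_{j,t})}kX_{j,t}\le\frac{\ln(ek)}\eta+\frac{\eta kT}\gamma=2\gamma T.$$
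Removing the factor $1-\gamma$ costs at most $\gamma T$. Replacing $f/k$ by $p$ costs at most $2\gamma T$. The regret is therefore at most $5B'$.

**Payments.** They are nonnegative by (3), as before. The reserves total at most $\alpha/\eta\le\alpha B'$. The wage is now $\bar g(z)=\frac\gamma k(1+(1-\gamma)e^z)$. It is increasing and sums to at most $2\gamma$ over the agents. So the overhead in (4) becomes at most $3\alpha B'$.

**Incentives.** Fix an equilibrium and an agent $i$. Couple equilibrium play (unprimed) with the following deviation (primed):
$$a'_{i,t}=\begin{cases}m_{i,t}&\text{if }z'_{i,t}>z_{i,t},\\ \max\{a_{i,t},m_{i,t}\}&\text{otherwise.}\end{cases}$$

This is a legal strategy. The weights are the same in both plays, and so are the other agents' signals. Agent $i$ can compute his own equilibrium signals from the published states, seeds and coins. He can therefore track both score vectors.

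Use the notation $E,\Theta,D$ of Lemma 2. For $j\ne i$ we have $E_{j,t}=0$. Both $E_{i,t}$ and $\Theta_t$ lie in $2\gamma\mathbb Z$. We claim that
$$0\le\Theta_t\le E_{i,t}\quad\text{for all }t.$$

This holds at $t=1$; assume it at $t$.

- If $D_{i,t}>0$, then $D_{i,t}\ge2\gamma$, and $E_i$ falls by at most $2\gamma$ in round $t$.
- If $D_{i,t}=0$, then $a'_{i,t}\ge a_{i,t}$, and by (M) $E_i$ does not fall.

In both cases $E_{i,t+1}\ge\Theta_t\ge0$. The map $\Lambda$ is monotone and commutes with shifts in $2\gamma\mathbb Z$, so $0\le\Lambda(S'_{t+1})-\Lambda(S_{t+1})\le E_{i,t+1}$. Since $\theta_{t+1}=\max\{\theta_t,\Lambda(S_{t+1})\}$ in both plays, the claim follows at $t+1$.

Thus $z'_{i,t}\ge z_{i,t}$ always. Now compare the terms of (5). If $z'_{i,t}>z_{i,t}$, then (IR) gives
$$p(z'_{i,t})\,w_{i,t}\ge p(z_{i,t})\,w_{i,t}\ge p(z_{i,t})\,u_{i,t}(a_{i,t}).$$
If $z'_{i,t}=z_{i,t}$, then $u_{i,t}(a'_{i,t})\ge u_{i,t}(a_{i,t})$. The wage does not fall in either case.

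So $\Pi'_t\ge\Pi_t$ in every round, strictly whenever $a_{i,t}<m_{i,t}$. Equilibrium forces $a_{i,t}\ge m_{i,t}$ almost surely, and we conclude as in Section 6. ∎

## 8. Proof of Theorem 3

The case $k=1$ is trivial. For $k\ge2$, run the rule of Section 2 on the rounded rewards, with two changes so that it never abstains.

1. Set $\theta_t=\Lambda(S_t)$. Then $\sum_jp(z_{j,t})=1$.
2. In lottery rounds, spread the leftover probability uniformly over the arms.

In Lemma 1, $d_t$ may now be negative. In that case the average of $f$ is at most $1$ throughout the shift, so the shift still changes $\Psi$ by at most $-d_t$. The regret bound against each arm follows as before.

In Lemma 2, (1) directly gives $\min_jE_{j,s}\le\Theta_s\le\max_jE_{j,s}$. So Step 2 is unchanged and Step 3 is immediate.

For monotonicity, raise one entry $x_{i,t}$ and keep the same coins. At most one signal changes, and it changes upward. Rounds $s\le t$ are unaffected, and nothing is affected if $t$ is a lottery round. Otherwise, for $s>t$, repeat the computation of Lemma 3 with $h=p$ and $\bar w=1$. The second change multiplies the lottery gain by $1-1/k\ge1/2$, and $\frac12T^{-4}\ge T^{-5}$. ∎

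**Application to auctions.** In a pay-per-click auction with bids $b_i\in[0,1]$, take $x_{i,t}=b_i\cdot\mathrm{click}_{i,t}$. For every click table, each bidder's expected number of clicks is nondecreasing in his bid.

The transformation of [BKS] turns any such rule into a mechanism that is truthful for every click table, in expectation over its own coins. It calls the rule once, may pay rebates, and preserves the outcome with probability arbitrarily close to $1$. This gives a truthful mechanism with welfare regret $O(\sqrt{kT\log T})$ for obliviously adversarial clicks.

## 9. Lower bounds

**The rate.** For $T\ge k\ge2$, every bandit algorithm has expected regret $\Omega(\sqrt{kT})$ on some table of rewards in $\{0,1\}$ [ACFS]. Take $\mathcal Y=\{0,1\}^k$. Let agent $i$ return the $i$-th coordinate of the state regardless of effort, and let $c_i(a)=a$. Under a linear contract, zero effort is an equilibrium satisfying (NL), and the outside option never helps. So every selection rule has policy regret $\Omega((1-\alpha)\sqrt{kT})$.

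**Individual rationality.** The instances below satisfy (M) and the formal assumptions of [CGR]. They show that the fixed-contract theorem there also needs an additional hypothesis such as (IR).

**Proposition 4.** Without (IR), every selection rule using $v(r)=r/2$ has policy regret at least $3T/14$ in some pure non-responsive equilibrium of some instance with two agents and one state.

*Proof.* Agent 2 always returns $0$ and has cost $a/2$. Agent 1 has cost $3/2+a/2$. In instance A he returns $1$ if a uniform seed in $[0,1]$ is below $a$, and $-1$ otherwise. In instance B he always returns $-1$.

Both instances have pure non-responsive equilibria. Agent 2 plays $0$. Agent 1 solves a finite-horizon decision problem that is affine in each effort, and his optimal play can be written as a function of past seeds and coins.

Suppose the policy regret is at most $R$ in both equilibria. Let $n_A$ and $n_B$ be the expected numbers of times agent 1 is hired.

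In B the benchmark is $0$ and the principal earns $-n_B/2$. Hence $n_B\le2R$.

In A, agent 1 earns $a/2-2\le-3/2$ per hire. His myopic effort is $1$, so the benchmark is $T/2$. By always playing $0$ he reproduces instance B and earns $-2n_B\ge-4R$. In equilibrium, therefore, $\frac32n_A\le4R$.

The principal thus earns at most $n_A/2\le4R/3$ in A. So $T/2-4R/3\le R$, which gives $R\ge3T/14$. ∎

## References

- [AB] J.-Y. Audibert, S. Bubeck. Minimax policies for adversarial and stochastic bandits. COLT 2009.
- [ACFS] P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM J. Comput.* 32, 2002.
- [BKS] M. Babaioff, R. Kleinberg, A. Slivkins. Truthful mechanisms with implicit payment computation. arXiv:1004.3630.
- [BSS] M. Babaioff, Y. Sharma, A. Slivkins. Characterizing truthful multi-armed bandit mechanisms. arXiv:0812.2291.
- [C] S. Chassang. Calibrated incentive contracts. *Econometrica* 81, 2013.
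- [CGR] N. Collina, V. Gupta, A. Roth. Repeated contracting with multiple non-myopic agents: policy regret and limited liability. arXiv:2402.17108.
- [F] D. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3, 1975.
- [G] I. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proc. AMS* 3, 1952.
- [KMM] J. Komiyama, N. Mehta, A. Mortazavi. No-regret incentive-compatible online learning under exact truthfulness with non-myopic experts. arXiv:2502.11483.
- [S] A. Slivkins. Monotone multi-armed bandit allocations. COLT 2011, PMLR 19:829–834.
- [ZM] J. Zimmert, T. Marinov. Incentive-compatible bandits: importance weighting no more. arXiv:2405.06480.
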